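\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title[Two separating multitwists under the Magnus representation]
{Two separating multitwists under the\\ Magnus representation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{freelem}{Lemma~4.1}
\newtheorem*{mainthm}{Theorem~5.1}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZH}{\Z H}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acover}{\widehat{S}}
\newcommand{\Torelli}{\mathcal{I}_{g,1}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
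\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\maintext}{Consider two positive separating multitwists
  $T_C=T_{\gamma_1}^{n_1}\cdots T_{\gamma_k}^{n_k}$ and
  $T_D=T_{\delta_1}^{m_1}\cdots T_{\delta_l}^{m_l}$, and choose a lift
  $c_i$ of each $\gamma_i$ and a lift $d_j$ of each $\delta_j$. These
  five conditions are equivalent:
  \begin{enumerate}[(1)]
  \item $\form{c_i}{d_j}=0$ for every $i$ and $j$;
  \item $[T_{\gamma_i},T_{\delta_j}]\in\ker r$ for every $i$ and $j$;
  \item $[T_C,T_D]\in\ker r$;
  \item the group generated by $r(T_C)$ and $r(T_D)$ is not free of rank $2$;
  \item $\tr(r(T_CT_D))=2g$.
  \end{enumerate}}

\newcommand{\freetext}{Suppose that $A$ and $B$ are square matrices of
  integer Laurent polynomials, that both vanish at the point
  $\one=(1,\ldots,1)$, and that $A^2=B^2=0$. If $AB$ is not nilpotent,
  then $1+A$ and $1+B$ freely generate a free group.}

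\begin{document}

\begin{abstract}
  Church and Pixton proved that the Magnus representation of the
  Torelli group sends two positive separating multitwists either to
  commuting matrices or to a basis of a free group, and they gave
  criteria that distinguish the two cases. They obtained freeness from
  the transcendence of a trace. We give a shorter and more elementary
  proof of their full theorem. Freeness comes instead from two
  observations about the nilpotent parts of the two matrices: their
  alternating products are nonzero, and these products vanish to
  higher and higher order at one point.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a compact oriented genus $g$ surface whose boundary is a
single circle, and put $H=H_1(S;\Z)$. The \emph{Torelli group}
$\Torelli$ consists of the mapping classes of $S$, taken relative to
$\partial S$, that act trivially on $H$. It contains the Dehn twist
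$T_\gamma$ about any separating simple closed curve $\gamma$. A product
$T_{\gamma_1}^{n_1}\cdots T_{\gamma_k}^{n_k}$ of such twists about
disjoint curves is a \emph{separating multitwist}, and it is
\emph{positive} if every $n_i>0$.

The \emph{Magnus representation} $r\colon\Torelli\to\GL_{2g}(\ZH)$
records the action of the Torelli group on a relative homology group of
the universal abelian cover $\acover$; this description is due to
Suzuki \cite{SuzukiGeometric}. Separating curves lift to closed curves
in $\acover$. For two lifts $c$ and $d$, the algebraic intersection
numbers of $c$ with the translates of $d$ are the coefficients of an
element $\form{c}{d}\in\ZH$, a pairing studied by Papakyriakopoulos
\cite{Papakyriakopoulos}.

In the mapping class group itself, two positive separating multitwists
that fail to commute generate a free group, by Hamidi-Tehrani
\cite[Theorem 3.2]{HT}. The behavior of their images is a separate
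question, since $r$ is not faithful. Suzuki
\cite[Corollary 4.4]{SuzukiKernel} proved the equivalence of (1) and
(2) below, and the whole statement is the main result of Church and
Pixton \cite[Theorem 6.1]{CP}. Our purpose is to give a simpler proof
of it.

\begin{mainthm}[Church--Pixton]
\maintext
\end{mainthm}

The substance of the theorem is that the group is free whenever (1)
fails. The only earlier proof that we know, the one in \cite{CP},
reaches this by way of (5). It extends the pairing to two sesquilinear
forms on relative homology, computes the trace of an arbitrary product
of separating twists, and deduces that this trace is congruent to $2g$
modulo the augmentation ideal. It then passes to the field of fractions
of $\ZH$ and considers eigenvalues, to show that a relation makes
$\tr(r(T_CT_D))$ algebraic over $\Q$. Thus the trace is an integer, so
it equals $2g$, and (1) is recovered from the trace formula.

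We argue directly, with ordinary integer intersection numbers on
$\acover$. Write $r(T_C)=1+A$ and $r(T_D)=1+B$. If
$\form{c_i}{d_j}\neq0$, then each term of the sequence
\[c_i,\quad Bc_i,\quad ABc_i,\quad BABc_i,\quad\ldots\]
has positive intersection number with the next. Hence $AB$ is not
nilpotent, and the following lemma finishes the argument. No trace,
eigenvalue or field extension is involved. The trace appears only in a
separate short computation for condition (5).

\begin{freelem}
\freetext
\end{freelem}

\begin{rmk}
  The two supplements to the theorem in \cite{CP}, concerning
  Magnus-multitwists and exponents of mixed sign, also follow from our
  proof. For mixed signs it shows in addition that the group is either
  free or nilpotent (Corollary~\ref{cor:signs}).
\end{rmk}

Several ideas used here are not new. Sections~\ref{section:setup}
and~\ref{section:twists} reprove the part of the setup of
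\cite{SuzukiGeometric,SuzukiKernel,CP} that we need. The sum of squares
that settles (5) is taken from \cite{CP}. Detecting a reduced word by
its longest alternating monomial goes back to Magnus \cite{Magnus}, and
is also used in \cite[Lemma 5.1]{CP}. Another close relative of
Lemma~\ref{lem:free} is a theorem of Salwa \cite{Salwa}: if $a^2=b^2=0$
in a ring of characteristic zero and $ab$ is not nilpotent, then $1+ma$
and $1+mb$ generate a nonabelian free group for \emph{some} $m$.
Positivity is used to produce free groups there and in
Marciniak--Sehgal \cite{MS}, and it underlies Thurston's construction
for pairs of multitwists \cite{Thurston}. What we add is the induction
on intersection numbers above, and the use of orders of vanishing to
obtain $m=1$. None of the cited theorems is used in the proof.

Section~\ref{section:setup} recalls the definition of $r$, and
Section~\ref{section:twists} computes it on multitwists.
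Lemma~\ref{lem:free} is proved in Section~\ref{section:free} and
Theorem~\ref{thm:main} in Section~\ref{section:main}. We close with two
questions in Section~\ref{section:questions}.

\section{The Magnus representation}\label{section:setup}
Let $\pi\colon\acover\to S$ be the universal abelian cover. Its deck
group is $H$, which we write multiplicatively. Choose $*\in\partial S$
and set $V=H_1(\acover,\pi^{-1}(*);\Z)$. A homeomorphism representing
$f\in\Torelli$ has a unique lift that fixes $\pi^{-1}(*)$ pointwise.
This lift commutes with $H$, and $r(f)$ is by definition the
$\ZH$--linear automorphism of $V$ that it induces.

The surface $S$ deformation retracts to a wedge of $2g$ circles based
at $*$. Lifting the retraction identifies $V$ with the $1$--chains of
the covering graph, so one lift of each circle gives a basis
$V\cong\ZH^{2g}$. Since
$\ZH\cong\Z[z_1^{\pm1},\ldots,z_{2g}^{\pm1}]$, we may view elements of
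$V$ as columns of Laurent polynomials. The projection
$\pi_*\colon V\to H_1(S,*)\cong\Z^{2g}$ sends each edge of the graph to
the circle beneath it, so it is simply evaluation at
$\one=(1,\ldots,1)$.

Let $\gamma$ be a separating curve, oriented arbitrarily. It is
null-homologous, so $\pi^{-1}(\gamma)$ consists of disjoint copies of
$\gamma$ permuted simply transitively by $H$. A \emph{lift} of $\gamma$
is the class $c\in V$ of one of these copies. Every lift vanishes at
$\one$, because
\begin{equation}\label{eq:vanish}
  c(\one)=\pi_*c=[\gamma]=0.
\end{equation}

\section{Intersection numbers and multitwists}\label{section:twists}
The set $\pi^{-1}(*)$ is discrete and lies in $\partial\acover$. Hence
$H_1(\acover)$ is a submodule of $V$, and the algebraic intersection
number $(x,y)\in\Z$ is defined for $x\in V$ and $y\in H_1(\acover)$. It
is $H$--invariant, and it is skew-symmetric on $H_1(\acover)$. We fix
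its sign so that the Dehn twist about a simple closed curve of class
$y$ acts by the usual formula $x\mapsto x+(x,y)y$. The pairing in
condition (1) is the finite sum
\[\form{x}{y}=\sum_{h\in H}(x,hy)\,h\ \in\ \ZH.\]
By $H$--invariance it is $\ZH$--linear in $x$. For lifts $c$ and $d$,
the equation $\form{c}{d}=0$ says that every translate of $c$ has
intersection number zero with every translate of $d$. This condition is
symmetric in $c$ and $d$, and it holds when the underlying curves in
$S$ are disjoint or equal.

If $c$ is a lift of a separating curve $\gamma$, then $T_\gamma$ lifts
to the simultaneous twist about all components of $\pi^{-1}(\gamma)$.
Only finitely many of them meet a given relative cycle, so
\[r(T_\gamma)=1+N_c,\qquad\text{where}\quad
  N_cx=\sum_{h\in H}(x,hc)\,hc=\form{x}{c}c.\]
Since $N_dN_cx=\form{x}{c}\form{c}{d}d$, we have
\begin{equation}\label{eq:commute}
  \form{c}{d}=0\quad\Longrightarrow\quad N_dN_c=N_cN_d=0.
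\end{equation}

\begin{proposition}\label{prop:multitwist}
  Let $T_C=T_{\gamma_1}^{n_1}\cdots T_{\gamma_k}^{n_k}$ be a separating
  multitwist, let $c_i$ be a lift of $\gamma_i$, and put
  $A=\sum_i n_iN_{c_i}$. Then $r(T_C)=1+A$, $A^2=0$ and $A(\one)=0$.
  Moreover, for all $x\in V$,
  \begin{equation}\label{eq:squares}
    (x,Ax)=\sum_i\sum_{h\in H}n_i\,(x,hc_i)^2.
  \end{equation}
\end{proposition}
\begin{proof}
  All products $N_{c_i}N_{c_{i'}}$ vanish by \eqref{eq:commute}, which
  gives $\prod_i(1+N_{c_i})^{n_i}=1+A$ and $A^2=0$. The columns of $A$
  are $\ZH$--combinations of the $c_i$, so $A(\one)=0$ by
  \eqref{eq:vanish}. For \eqref{eq:squares}, intersect $x$ with
  $Ax=\sum_{i,h}n_i(x,hc_i)\,hc_i$.
\end{proof}

\section{Free groups from orders of vanishing}\label{section:free}
The \emph{order} of a nonzero matrix of Laurent polynomials is the
lowest total degree that occurs in its Taylor series about $\one$.

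\begin{lemma}\label{lem:free}
\freetext
\end{lemma}
\begin{proof}
  The alternating products $P_0=A$, $P_1=BA$, $P_2=ABA,\ldots$ are
  nonzero, because each occurs inside a power of $AB$. Each is obtained
  from the one before by multiplying by a matrix that vanishes at
  $\one$, so their orders strictly increase. They are therefore
  linearly independent over $\Z$.

  Now consider a nonempty reduced word in $1+A$ and $1+B$. The
  hypotheses are symmetric in $A$ and $B$, so we may assume that the
  word ends in a power of $1+B$. As $A^2=B^2=0$, its value is an
  alternating product
  \[w=\cdots(1+e_3B)(1+e_2A)(1+e_1B)\]
  of $s\geq1$ factors, where $e_1,\ldots,e_s$ are nonzero integers.
  When $wA$ is multiplied out, only the alternating monomials survive,
  and just one monomial has $s+1$ letters. Thus
  \[wA=e_1\cdots e_s\,P_s+
    (\text{an integer combination of }P_0,\ldots,P_{s-1}).\]
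  By independence this differs from $P_0=A$, so $w\neq1$.
\end{proof}

\begin{rmk}
  The vanishing at $\one$ cannot be dropped, as the two elementary
  matrices generating $\SL_2(\Z)$ show.
\end{rmk}

\section{Proof of the main theorem}\label{section:main}

\begin{theorem}[Church--Pixton]\label{thm:main}
\maintext
\end{theorem}
\begin{proof}
  Write $r(T_C)=1+A$ and $r(T_D)=1+B$ as in
  Proposition~\ref{prop:multitwist}. The implication (1) $\implies$ (2)
  follows from \eqref{eq:commute}, and
  (2) $\implies$ (3) $\implies$ (4) is immediate.

  \medskip
  (4) $\implies$ (1): Suppose that $\form{c_p}{d_q}\neq0$ for some $p$
  and $q$. Define
  \[v_0=c_p,\qquad v_1=Bv_0,\qquad v_2=Av_1,\qquad v_3=Bv_2,\qquad\ldots\]
  Then $v_s$ is an integer combination of the classes $hc_i$ when $s$
  is even, and of the classes $hd_j$ when $s$ is odd. We claim that
  $(v_s,v_{s+1})>0$ for all $s\geq0$.

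  For $s=0$ this follows from \eqref{eq:squares} applied to $B$, since
  some $(c_p,hd_q)$ is nonzero. Let $s\geq1$ be odd, and assume the
  claim for $s-1$. Then $(v_s,v_{s-1})\neq0$. As $v_{s-1}$ is a
  combination of the $hc_i$, some $(v_s,hc_i)$ is nonzero, and so
  $(v_s,Av_s)>0$ by \eqref{eq:squares}. For even $s$, exchange the
  roles of $T_C$ and $T_D$. This proves the claim.

  In particular $(AB)^nv_0=v_{2n}\neq0$ for every $n$. By
  Lemma~\ref{lem:free}, $r(T_C)$ and $r(T_D)$ freely generate a free
  group, so (4) fails.

  \medskip
  (1) $\iff$ (5): For a $\ZH$--linear functional $\lambda$ on $V$, the
  map $x\mapsto\lambda(x)v$ has trace $\lambda(v)$. Hence
  $\tr A=\sum_in_i\form{c_i}{c_i}=0$, and likewise $\tr B=0$. From
  $r(T_CT_D)=1+A+B+AB$ and $ABx=\sum_in_i\form{Bx}{c_i}c_i$ we get
  \[\tr(r(T_CT_D))-2g=\tr(AB)=\sum_in_i\form{Bc_i}{c_i}.\]
  If (1) holds, then every $Bc_i$ is zero, and so is this sum. If (1)
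  fails, then by \eqref{eq:squares} the coefficient of $1\in H$ in the
  sum is
  \[\sum_in_i\,(Bc_i,c_i)=-\sum_{i,j,h}n_im_j\,(c_i,hd_j)^2<0.\qedhere\]
\end{proof}

\begin{rmk}
  Disjointness of the curves in each multitwist entered only through
  the equations $\form{c_i}{c_{i'}}=\form{d_j}{d_{j'}}=0$. Products of
  separating twists satisfying these equations are called
  \emph{separating Magnus-multitwists} in \cite{CP}. The proof above,
  and the next one, apply to them unchanged.
\end{rmk}

Lemma~\ref{lem:free} does not involve positivity, so it also applies
when the exponents have mixed signs.

\begin{corollary}\label{cor:signs}
  For separating multitwists $T_C$ and $T_D$ with arbitrary integer
  exponents, $(1)\implies(2)\implies(3)\implies(4)\implies(5)$. The
  group generated by $r(T_C)$ and $r(T_D)$ is either free of rank $2$
  or nilpotent.
\end{corollary}
\begin{proof}
  The first three implications did not use the signs. If (4) holds,
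  then $(AB)^n=0$ for some $n$ by Lemma~\ref{lem:free}. A nilpotent
  matrix over the domain $\ZH$ has trace zero, so (5) holds. Also,
  every product of $2n+1$ factors $A$ or $B$ contains $A^2$, $B^2$ or
  $(AB)^n$, and hence vanishes. The nonunital ring $J$ generated by $A$
  and $B$ is therefore nilpotent. Our group lies in $1+J$, which has
  the finite central series $1+J\supseteq1+J^2\supseteq\cdots$.
\end{proof}

\section{Further questions}\label{section:questions}
For positive multitwists, the nilpotent groups in
Corollary~\ref{cor:signs} are abelian by Theorem~\ref{thm:main}. With
mixed signs the sum \eqref{eq:squares} can cancel, and our argument
does not identify them.

\begin{question}
  Which nilpotent groups are generated by the images under $r$ of two
  separating multitwists?
\end{question}

Church and Pixton \cite[Question 1]{CP} ask for the relations among the
images of three positive separating multitwists. The proof of
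Lemma~\ref{lem:free} works because there is only one alternating
product of each length that ends in $A$. With three letters there are
many, and orders of vanishing need not distinguish them.

\begin{question}
  Is there a condition on the intersection numbers of the lifts that
  decides when the images of three positive separating multitwists
  freely generate a free group?
\end{question}

\end{document}
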